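\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\can}{\mathrm{can}}

\begin{document}

\title{The sandglass conjecture and crossed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

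\begin{abstract}
Simonyi's sandglass conjecture predicts that $|\cA||\cB| \le 2^n$ for every recovering pair $(\cA,\cB)$ of families of subsets of $[n]$.
We prove that $|\cA||\cB| \le 2.15^n$, improving on the previous bound of $2.23949^n$.
The proof couples a random member of $\cA$ with a random member of $\cB$ by exposing their coordinates in opposite orders.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of recovering pairs of set families.
Two families $\cA,\cB \subseteq 2^{[n]}$ form a \emph{recovering pair} over $[n]$ if, whenever $A,A' \in \cA$ and $B,B' \in \cB$,
\begin{align*}
  A \setminus B = A' \setminus B' &\implies A = A', \\
  B \setminus A = B' \setminus A' &\implies B = B'.
\end{align*}
The central question about them is Simonyi's sandglass conjecture, which appears in a paper of Ahlswede and Simonyi~\cite{AS}.

\begin{conjecture}
\label{conj:sandglass}
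If $(\cA,\cB)$ is a recovering pair over $[n]$, then $|\cA||\cB| \le 2^n$.
\end{conjecture}

The power sets of two complementary subsets of $[n]$ form a recovering pair, so the conjectured bound would be best possible.
We prove the following upper bound.

\begin{theorem}
\label{thm:recovering}
Every recovering pair $(\cA,\cB)$ over $[n]$ satisfies
\[
  |\cA||\cB| \le 2^{1.104 n} \le 2.15^n .
\]
\end{theorem}

Much of the earlier work goes through a weaker notion, due to Holzman and K\"orner~\cite{HK}.
A pair is \emph{cancellative} if $A \setminus B$ and $B$ together determine $A$, and $B \setminus A$ and $A$ together determine $B$.
Let $\mu_\rec$ and $\mu_\can$ be the suprema of $(|\cA||\cB|)^{1/n}$ over all recovering pairs and over all cancellative pairs, respectively, so that $2 \le \mu_\rec \le \mu_\can$.
Holzman and K\"orner showed that $\mu_\can \le 2.3264$, and Janzer~\cite{Janzer} lowered this to $2.2682$.
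Tolhuizen~\cite{Tolhuizen} gave a construction showing that $\mu_\can \ge 9/4$, and Fang and Huang~\cite{FH} recently proved that $\mu_\can = 9/4$; see Chang~\cite{Chang} for a second proof.

For recovering pairs, Solt\'esz~\cite{Soltesz} obtained $\mu_\rec \le 2.284$, and Nair and Yazdanpanah~\cite{NY} obtained $\mu_\rec \le 2.2663$.
Mond, Souza and Versteegen~\cite{MSV} proved that $\mu_\rec < \mu_\can$ and that $\mu_\rec \le 2.2543$.
Combined with the theorem of Fang and Huang, their argument gives $\mu_\rec \le 2.2499$.
The best bound that we know of before the present one is $\mu_\rec \le 2.23949$, due to Costa~\cite{Costa}.

Theorem~\ref{thm:recovering} is a consequence of our main result, an entropy inequality that holds for arbitrary families.
Here $H$ denotes entropy and $I$ denotes mutual information, both in bits.

\begin{theorem}
\label{thm:main}
Let $\cA,\cB \subseteq 2^{[n]}$ be nonempty.
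There are sets $S \in \cA$ and $T \in \cB$, and jointly distributed random sets $A$ and $B$ that are uniform on $\cA$ and on $\cB$ respectively, such that
\begin{equation}
\label{eq:main}
  I(A; A \setminus B) + I(B; B \setminus A)
  + \tfrac32 \bigl( H(A \setminus T) + H(B \setminus S) \bigr) \le 2.76\, n .
\end{equation}
\end{theorem}

For a recovering pair, the left-hand side of \eqref{eq:main} equals $\frac52 \log_2 (|\cA||\cB|)$, whatever the joint distribution of $A$ and $B$.
Thus $2.76$ cannot be replaced by a number below $2.5$, and the inequality with $2.5$ would imply Conjecture~\ref{conj:sandglass}.
We do not reach this value, and the conjecture remains open.

The entropy of $A \setminus B$ is estimated in \cite{MSV} and \cite{Costa} for independent $A$ and $B$.
We gain by making $A$ and $B$ overlap more than independent sets would, and this takes two steps.
First, we generate $A$ from left to right and $B$ from right to left, correlating them one coordinate at a time.
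With opposite orders, the two conditional probabilities that meet at any one coordinate turn out to be independent.
Second, a coordinate can be correlated only if it is still undetermined in both sets, so the order has to be chosen well.
If the pair is cancellative, then all the entropy of $A$ lies outside $T$ and all the entropy of $B$ lies outside $S$.
We therefore correlate the two sets on the complement of $S \cup T$.

Several ingredients have precedents.
Fang and Huang~\cite{FH} use a dependent pair with uniform marginals, which they obtain by matrix scaling.
Couplings built one coordinate at a time, in a common order, were used by Marton~\cite{Marton} and, for union-closed families, by Sawin~\cite{Sawin}.
The fact that the two orders may differ is known in the theory of non-local correlations, where such a construction is a wiring of no-signalling boxes; see Beigi and Gohari~\cite{BG}.
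Courtade, Fathi and Mikulincer~\cite{CFM} use a coupling based on time reversal to prove a Gaussian transport inequality.

In Section~\ref{sec:prelims} we collect some facts about entropy, and in Section~\ref{sec:crossed} we construct the coupling.
In Section~\ref{sec:mainlem} we bound the left-hand side of \eqref{eq:main} for fixed $S$ and $T$, and in Section~\ref{sec:proof} we deduce both theorems.
Two inequalities in two real variables are proved in the appendices; they can be checked with a pocket calculator.

\section{Preliminaries}
\label{sec:prelims}

We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm.
A subset $X$ of $[n]$ is identified with its indicator vector $(X_1,\dots,X_n)$, and $X_{<j}$ stands for $(X_1,\dots,X_{j-1})$.
The symbols $X_{\le j}$, $X_{>j}$ and $X_{\ge j}$ have the analogous meanings.

\subsection{Entropy}

We use the chain rule, subadditivity, the fact that conditioning does not increase entropy, and the identity $I(X;Y) = H(Y) - H(Y \mid X)$; see~\cite{CT}.
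The binary entropy function $h(v) = -v \log v - (1-v)\log(1-v)$, with $h(0)=h(1)=0$, has
\[
  h'(v) = \log \frac{1-v}{v}, \qquad h''(v) = -\frac{1}{v(1-v)\ln 2} \le -\frac{4}{\ln 2}.
\]
It lies below its tangent of slope $x$, that is,
\begin{equation}
\label{eq:tangent}
  h(v) \le \log (1 + 2^{-x}) + xv \qquad \text{for all } v \in [0,1] \text{ and } x \in \mathbb{R}.
\end{equation}
For $0 \le c \le p$, put $\psi(p,c) = p\,h(c/p)$, with $\psi(0,0)=0$.
This function is concave and homogeneous of degree one.

\subsection{Pairs of bits}

Call a triple $(p,q,c)$ \emph{admissible} if $p,q \in [0,1]$ and
\[
  \max\{0, p+q-1\} \le c \le \min\{p,q\}.
\]
These are exactly the triples for which there are random bits $\xi,\eta$ with $\EE \xi = p$, $\EE \eta = q$ and $\EE \xi\eta = c$.
The law of $(\xi,\eta)$ is then unique, and we denote it by $\pi_{p,q,c}$.
The next lemma bounds the sum of the entropies of $\xi(1-\eta)$ and $\eta(1-\xi)$.

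\begin{lemma}
\label{lem:bits}
If $(a,b,c)$ is admissible, then
\begin{enumerate}
\item $h(a-c) + h(b-c) \le h(a) + h(b)$;
\item $h(a-c) + h(b-c) + 5.5\,c \le 0.4 + 2.75(a+b) - 2.6(a-b)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $d = a-c$ and $e = b-c$.
The derivative of the left-hand side with respect to $c$ is $\log \frac{de}{(1-d)(1-e)}$, which is at most $0$ because $d+e \le 1$.
The maximum is therefore attained at $c = \max\{0,a+b-1\}$, where it equals $h(a)+h(b)$.

For (ii), put $\kappa = 2^{-2.75} = 0.14865\ldots$ and let $\theta$ be real.
Apply \eqref{eq:tangent} to $a-c$ with $x = 2.75 + \theta/\ln 2$, and to $b-c$ with $x = 2.75 - \theta/\ln 2$.
This shows that the left-hand side of (ii) is at most
\begin{equation}
\label{eq:cosh}
  2\log(1+\kappa) + \log\bigl(1 + \tau(\cosh\theta - 1)\bigr) + 2.75(a+b) - \frac{\theta(b-a)}{\ln 2},
\end{equation}
where $\tau = 2\kappa/(1+\kappa)^2 < 0.226$.
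The first term is less than $0.4$.

Let $s = 0.138$.
Consecutive terms of the sequence $s^j (2j)!/j!$, $j \ge 1$, have ratio $s(4j+2)$, so its smallest term is the second one, $12s^2 > 0.228$.
Hence $\tau/(2j)! \le s^j/j!$ for all $j \ge 1$, and comparing power series gives $1 + \tau(\cosh\theta-1) \le \exp(s\theta^2)$.
Taking $\theta = (b-a)/(2s)$, the second and fourth terms of \eqref{eq:cosh} add up to at most $-(a-b)^2/(4s\ln 2) \le -2.6(a-b)^2$.
\end{proof}

\section{Crossed couplings}
\label{sec:crossed}

In this section we show how to join two random sets by prescribing their correlation separately at each coordinate.
A \emph{rule} is a function $c \colon [0,1]^2 \to [0,1]$ such that $(p,q,c(p,q))$ is admissible for all $p$ and $q$.
One example is the \emph{product rule} $c(p,q) = pq$.

\begin{proposition}
\label{prop:crossed}
Let $\lambda$ and $\nu$ be probability distributions on $2^{[m]}$, and let $c_1,\dots,c_m$ be rules.
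There are jointly distributed random sets $X$ and $Y$, with laws $\lambda$ and $\nu$, such that the random variables
\[
  p_j = \PP(X_j = 1 \mid X_{<j}), \qquad q_j = \PP(Y_j = 1 \mid Y_{>j}), \qquad C_j = c_j(p_j,q_j)
\]
have the following properties.
\begin{enumerate}
\item For every $j$, the variables $p_j$ and $q_j$ are independent.
\item For every $j$, we have $\PP(X_j = Y_j = 1) = \EE C_j$.
\item $H(X \setminus Y \mid X) \ge \sum_j \EE \psi(p_j,C_j)$ and $H(Y \setminus X \mid Y) \ge \sum_j \EE \psi(q_j,C_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x,y \in \{0,1\}^m$, let $p_j = p_j(x_{<j})$ be the conditional probability under $\lambda$ that the $j$th bit is $1$, given the earlier bits.
Let $q_j = q_j(y_{>j})$ be the conditional probability under $\nu$ that the $j$th bit is $1$, given the later bits.
When the condition has probability zero, choose the value arbitrarily in $[0,1]$.
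Define
\[
  \Pi(x,y) = \prod_{j=1}^m \Pi_j, \qquad \text{where } \Pi_j = \pi_{p_j,\,q_j,\,c_j(p_j,q_j)}(x_j,y_j).
\]
The factor $\Pi_j$ depends only on $x_{\le j}$ and $y_{\ge j}$.
Its sum over $y_j$ is $p_j$ or $1-p_j$, according to whether $x_j$ is $1$ or $0$, and so does not depend on $y$.
Likewise, its sum over $x_j$ is $q_j$ or $1-q_j$, and does not depend on $x$.

We now sum $\Pi$ over $y_1, y_2, \dots, y_{j-1}$, in this order.
At each step, the variable being summed occurs in only one factor.
Writing $\lambda(x_{<j})$ and $\nu(y_{>j})$ for marginal probabilities, we obtain
\begin{equation}
\label{eq:one-side}
  \sum_{y_{<j}} \Pi(x,y) = \lambda(x_{<j}) \prod_{k \ge j} \Pi_k \qquad \text{for } 1 \le j \le m+1 .
\end{equation}
The case $j = m+1$ shows that $\Pi$ is a probability distribution with first marginal $\lambda$.
By symmetry, its second marginal is $\nu$.
Let $(X,Y)$ have law $\Pi$.

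Summing \eqref{eq:one-side} over $x_m, x_{m-1}, \dots, x_{j+1}$, in this order, gives
\begin{equation}
\label{eq:two-sides}
  \PP(X_{\le j} = x_{\le j},\ Y_{\ge j} = y_{\ge j}) = \lambda(x_{<j})\, \Pi_j\, \nu(y_{>j}).
\end{equation}
Hence $X_{<j}$ and $Y_{>j}$ are independent, and given both of them the pair $(X_j,Y_j)$ has law $\pi_{p_j,q_j,C_j}$.
This proves (i) and (ii).

For (iii), note that $\Pi_j$ is the only factor on the right of \eqref{eq:one-side} that involves $y_j$.
Therefore, conditionally on $X$ and $Y_{>j}$, and on the event $X_j = 1$, the bit $Y_j$ equals $1$ with probability $C_j/p_j$.
Write $D = X \setminus Y$.
Since $D_{>j}$ is a function of $X$ and $Y_{>j}$, the chain rule gives
\[
  H(D \mid X) \ge \sum_{j=1}^m H(D_j \mid X, Y_{>j})
  = \sum_{j=1}^m \EE\bigl[ X_j\, h(C_j/p_j) \bigr]
  = \sum_{j=1}^m \EE \psi(p_j,C_j).
\]
Here $X_j\,h(C_j/p_j)$ is read as $0$ when $X_j=0$, and the last step uses $\EE[X_j \mid X_{<j},Y_{>j}] = p_j$, which follows from \eqref{eq:two-sides}.
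The other inequality follows by exchanging $X$ with $Y$ and reversing the order of the coordinates.
\end{proof}

Property (i) is the reason for using opposite orders.
If both sets were exposed from left to right, then the correlations introduced at earlier coordinates could make $p_j$ large precisely when $q_j$ is small, which would undo the gain at coordinate $j$.

\section{Windows and main lemma}
\label{sec:mainlem}

We will use one rule besides the product rule.
Its existence is a statement about two real variables, which we prove in Appendix~\ref{app:rule}.

\begin{lemma}
\label{lem:rule}
There is a rule $c^*$ such that, for all $p,q \in [0,1]$, the number $c = c^*(p,q)$ satisfies
\begin{equation}
\label{eq:rule}
  \tfrac32\bigl(h(p)+h(q)\bigr) - \psi(p,c) - \psi(q,c) \le 1.13 + p + q - 8.15\,pq + 5.5\,c .
\end{equation}
\end{lemma}

The point of \eqref{eq:rule} is that, for independent $p$ and $q$, the expectation of its right-hand side depends only on the means of $p$, $q$ and $c$.

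For $a,b \in [0,1]$, write $d = a(1-b)$ and $e = b(1-a)$, and define
\begin{align*}
  \varphi_{10}(a,b) &= h(d) + h(e) + \bigl(\tfrac32 - b\bigr) h(a), \\
  \varphi_{01}(a,b) &= h(d) + h(e) + \bigl(\tfrac32 - a\bigr) h(b), \\
  \varphi_{11}(a,b) &= h(a) + h(b), \\
  \varphi_{00}(a,b) &= 1.53 + 3.75(a+b) - 8.15\,ab - 2.6(a-b)^2 .
\end{align*}
Given nonempty families $\cA,\cB \subseteq 2^{[n]}$, let $a_j$ and $b_j$ be the proportions of their members that contain $j$.
Our main lemma charges each coordinate according to its position relative to $S$ and $T$.

\begin{lemma}
\label{lem:window}
Let $\cA,\cB \subseteq 2^{[n]}$ be nonempty, and let $S,T \subseteq [n]$.
There are jointly distributed random sets $A$ and $B$, uniform on $\cA$ and on $\cB$ respectively, such that
\begin{equation}
\label{eq:window}
  I(A; A \setminus B) + I(B; B \setminus A)
  + \tfrac32 \bigl( H(A \setminus T) + H(B \setminus S) \bigr)
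  \le \sum_{j=1}^n \varphi_{S_jT_j}(a_j,b_j).
\end{equation}
\end{lemma}

\begin{proof}
Partition the ground set into
\[
  P = S \setminus T, \qquad W = [n] \setminus (S \cup T), \qquad Q = T \setminus S, \qquad Z = S \cap T .
\]
We call $W$ the \emph{window}.
Relabel the coordinates so that $P$, $W$, $Q$ and $Z$ are consecutive intervals, in this order, and let $[m] = P \cup W \cup Q$.

Apply Proposition~\ref{prop:crossed} to the laws of the intersections with $[m]$ of uniformly random members of $\cA$ and of $\cB$.
Use the rule $c^*$ on $W$ and the product rule on $P \cup Q$.
Given the resulting pair $(X,Y)$, choose $A$ uniformly from the members of $\cA$ with $A \cap [m] = X$.
Independently, choose $B$ uniformly from the members of $\cB$ with $B \cap [m] = Y$.
Then $A$ and $B$ are uniform on $\cA$ and $\cB$, and $\EE p_j = a_j$ and $\EE q_j = b_j$ for $j \in [m]$.

The complement of $T$ is the initial segment $P \cup W$ of $[m]$, and the complement of $S$ is the final segment $W \cup Q$.
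So the chain rule gives
\begin{equation}
\label{eq:fresh}
  H(A \setminus T) = \sum_{j \in P \cup W} \EE h(p_j), \qquad
  H(B \setminus S) = \sum_{j \in W \cup Q} \EE h(q_j).
\end{equation}
Since $A$ and $Y$ are conditionally independent given $X$, we have
\[
  H(A \setminus B \mid A) \ge H(X \setminus Y \mid A) = H(X \setminus Y \mid X).
\]
Put $\bar c_j = \PP(j \in A \cap B)$, so that $(a_j,b_j,\bar c_j)$ is admissible.
Subadditivity and Proposition~\ref{prop:crossed}(iii) now yield the first of the following two bounds, and the second is symmetric:
\begin{align}
\label{eq:left}
  I(A; A \setminus B) &\le \sum_{j=1}^n h(a_j - \bar c_j) - \sum_{j=1}^m \EE\psi(p_j,C_j), \\
\label{eq:right}
  I(B; B \setminus A) &\le \sum_{j=1}^n h(b_j - \bar c_j) - \sum_{j=1}^m \EE\psi(q_j,C_j).
\end{align}
We substitute \eqref{eq:fresh}, \eqref{eq:left} and \eqref{eq:right} into the left-hand side of \eqref{eq:window} and bound the terms that belong to a single coordinate $j$.
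The index $j$ is omitted below.

Suppose that $j \in P$.
Then $C = pq$, so $\psi(q,C) = q\,h(p)$.
By Proposition~\ref{prop:crossed}(i) and (ii), we have $\bar c = ab$ and $\EE\psi(q,C) = b\,\EE h(p)$.
Discarding the term $-\EE\psi(p,C) \le 0$ and using $\EE h(p) \le h(a)$, we find that $j$ contributes at most
\[
  h(a-ab) + h(b-ab) + \bigl(\tfrac32 - b\bigr)\EE h(p) \le \varphi_{10}(a,b).
\]
In the same way, each $j \in Q$ contributes at most $\varphi_{01}(a,b)$.

Each $j \in Z$ contributes $h(a-\bar c) + h(b - \bar c)$, which is at most $\varphi_{11}(a,b)$ by Lemma~\ref{lem:bits}(i).

Finally, suppose that $j \in W$.
Its contribution is
\[
  h(a-\bar c) + h(b-\bar c) + \EE\Bigl[ \tfrac32\bigl(h(p)+h(q)\bigr) - \psi(p,C) - \psi(q,C) \Bigr].
\]
Proposition~\ref{prop:crossed}(i) and (ii) give $\EE[pq] = ab$ and $\EE C = \bar c$.
By Lemma~\ref{lem:rule}, the contribution is therefore at most
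\[
  h(a-\bar c) + h(b-\bar c) + 5.5\,\bar c + 1.13 + a + b - 8.15\,ab ,
\]
and this is at most $\varphi_{00}(a,b)$ by Lemma~\ref{lem:bits}(ii).
\end{proof}

We remark that on $P \cup Q$ our estimate has the same form as the chain-rule bound that Costa~\cite{Costa} uses for independent sets.
The gain comes from $W$.
Its price is paid on $Z$, where we have no control over the correlation of $A$ and $B$.

\section{Averaging over windows}
\label{sec:proof}

It remains to choose $S$ and $T$, and we do so at random.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S \in \cA$ and $T \in \cB$ be independent and uniformly distributed.
The expectation of the right-hand side of \eqref{eq:window} is $\sum_j F(a_j,b_j)$, where
\begin{multline*}
  F(a,b) = a(1-b)\,\varphi_{10}(a,b) + b(1-a)\,\varphi_{01}(a,b) \\
  + ab\,\varphi_{11}(a,b) + (1-a)(1-b)\,\varphi_{00}(a,b).
\end{multline*}
The following bound is proved in Appendix~\ref{app:claim}.

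\begin{claim}
\label{cl:optimisation}
For all $a,b \in [0,1]$, we have $F(a,b) \le 2.76$.
\end{claim}

Hence there are $S \in \cA$ and $T \in \cB$ for which the right-hand side of \eqref{eq:window} is at most $2.76\,n$.
Fix these sets and apply Lemma~\ref{lem:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recovering}]
We may assume that $\cA$ and $\cB$ are nonempty.
Take $S$, $T$, $A$ and $B$ from Theorem~\ref{thm:main}.
The pair is recovering and $T \in \cB$, so each of $A \setminus B$ and $A \setminus T$ determines $A$.
Thus
\[
  I(A; A \setminus B) = H(A \setminus T) = H(A) = \log|\cA|,
\]
and similarly $I(B; B \setminus A) = H(B \setminus S) = \log|\cB|$.
Now \eqref{eq:main} reads $\frac52 \log(|\cA||\cB|) \le 2.76\,n$.
Therefore $|\cA||\cB| \le 2^{1.104n}$, and $2^{1.104} < 2.15$.
\end{proof}

The same deduction tolerates some ambiguity.
Suppose that each set arises as $A \setminus B$ for at most $\ell$ members $A$ of $\cA$, and as $B \setminus A$ for at most $\ell$ members $B$ of $\cB$.
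Then each of the four quantities above decreases by at most $\log \ell$, and we obtain $|\cA||\cB| \le \ell^2 \cdot 2.15^n$.

\appendix

\section{Proof of Lemma~\ref{lem:rule}}
\label{app:rule}

Define
\begin{align*}
  \Theta(p,q) &= \tfrac32\bigl(h(p)+h(q)\bigr) + 8.15\,pq - p - q, \\
  \Omega(p,q,c) &= 5.5\,c + \psi(p,c) + \psi(q,c).
\end{align*}
For each $p$ and $q$ we must find $c$ such that $(p,q,c)$ is admissible and
\begin{equation}
\label{eq:goal}
  \Theta(p,q) - \Omega(p,q,c) \le 1.13 .
\end{equation}
By symmetry, we may assume that $q \le p$.

Suppose first that $p \ge 7/8$, and take $c = pq$.
The left-hand side of \eqref{eq:goal} is
\[
  \bigl(\tfrac32 - q\bigr)h(p) + \bigl(\tfrac32 - p\bigr)h(q) + 2.65\,pq - p - q .
\]
By \eqref{eq:tangent} we have $h(p) \le 3 - p\log 7$.
After this substitution the expression is affine in $p$, so it suffices to bound it at $p = 7/8$ and at $p = 1$, for all $q \in [0,1]$.
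Using \eqref{eq:tangent} again, the two values are at most
\begin{align*}
  \tfrac58\bigl(h(q) + \tfrac54 q\bigr) &\le \tfrac58\log\bigl(1+2^{5/4}\bigr) < 1.1, \\
  \tfrac12\bigl(h(q) + 3q\bigr) - 0.7 &\le \log 3 - 0.7 < 0.9 ,
\end{align*}
respectively.

Now suppose that $p < 7/8$.
We divide the region $q \le p$ into seven sectors, and on each of them we separate $\Theta$ from $\Omega$ by an affine function.
The diagonal entries of the Hessian of $\Theta$ are at most $-6/\ln 2 < -8.65$, and the off-diagonal entries equal $8.15$.
So $\Theta$ is concave, and its tangent plane at a point $(x,y) \in (0,1)^2$ gives
\begin{equation}
\label{eq:plane}
  \Theta(p,q) \le \alpha p + \beta q + \gamma \qquad \text{for all } p,q \in [0,1],
\end{equation}
where
\begin{gather*}
  \alpha = \tfrac32\log\frac{1-x}{x} + 8.15\,y - 1, \qquad
  \beta = \tfrac32\log\frac{1-y}{y} + 8.15\,x - 1, \\
  \gamma = -\tfrac32\log\bigl((1-x)(1-y)\bigr) - 8.15\,xy .
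\end{gather*}
In the table below, $\alpha_k$, $\beta_k$ and $\gamma_k$ are these coefficients at $(x_k,y_k)$, rounded up.
The number $\omega_k$ is $\Omega(1,\rho_k,\chi_k) = 5.5\chi_k + h(\chi_k) + \rho_k h(\chi_k/\rho_k)$, rounded down.
We also set $\rho_0 = \chi_0 = \omega_0 = 0$.

\begin{center}
\begin{tabular}{c ccc cc rrr}
\toprule
$k$ & $\rho_k$ & $\chi_k$ & $\omega_k$ & $x_k$ & $y_k$ & $\alpha_k$ & $\beta_k$ & $\gamma_k$ \\
\midrule
1 & 0.10 & 0.10 & 1.018 & 0.412 & 0.025 & $-0.026$ & 10.286 & 1.121 \\
2 & 0.20 & 0.20 & 1.821 & 0.430 & 0.072 & 0.197 & 8.037 & 1.126 \\
3 & 0.35 & 0.35 & 2.859 & 0.451 & 0.124 & 0.437 & 6.907 & 1.129 \\
4 & 0.50 & 0.49 & 3.765 & 0.480 & 0.190 & 0.722 & 6.050 & 1.128 \\
5 & 0.70 & 0.67 & 4.778 & 0.550 & 0.330 & 1.256 & 5.016 & 1.116 \\
6 & 0.85 & 0.79 & 5.399 & 0.660 & 0.530 & 1.885 & 4.120 & 1.118 \\
7 & 1.00 & 0.87 & 5.899 & 0.680 & 0.635 & 2.545 & 3.344 & 1.128 \\
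\bottomrule
\end{tabular}
\end{center}

Every row satisfies
\begin{equation}
\label{eq:rows}
  \alpha_k + \beta_k\rho_{k-1} \le \omega_{k-1}, \qquad
  \alpha_k + \beta_k\rho_k \le \omega_k, \qquad
  \gamma_k \le 1.13 .
\end{equation}
Choose $k$ with $\rho_{k-1}p \le q \le \rho_k p$, and write $(p,q) = s(1,\rho_{k-1}) + t(1,\rho_k)$ with $s,t \ge 0$.
Take $c = s\chi_{k-1} + t\chi_k$.
Since $0 \le \rho_i - \chi_i \le 0.13$ for all $i$, we have $0 \le c \le q$ and $p+q-c \le 1.13\,p < 1$, so $(p,q,c)$ is admissible.
The function $\Omega$ is concave and homogeneous of degree one.
Together with \eqref{eq:rows} and \eqref{eq:plane}, this gives
\[
  \Omega(p,q,c) \ge s\,\omega_{k-1} + t\,\omega_k \ge \alpha_k p + \beta_k q \ge \Theta(p,q) - 1.13 ,
\]
which is \eqref{eq:goal}.
\qed

\section{Proof of Claim~\ref{cl:optimisation}}
\label{app:claim}

We bound $F$ by a polynomial, and then bound the polynomial.
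Recall that $d = a(1-b)$ and $e = b(1-a)$.
Collecting terms gives $F = F_1 + F_2 + F_3$, where
\begin{align*}
  F_1 &= (d+e)\bigl(h(d)+h(e)\bigr), \\
  F_2 &= a\,h(a)\bigl(\tfrac32 - \tfrac32 b + b^2\bigr) + b\,h(b)\bigl(\tfrac32 - \tfrac32 a + a^2\bigr), \\
  F_3 &= (1-a)(1-b)\,\varphi_{00}(a,b).
\end{align*}
Put $u = (a+b)/2$, $y = (a-b)^2/4$, $g = u(1-u)$ and $r = d+e$.
Then
\[
  0 \le y \le u^2 \le 1, \qquad ab = u^2 - y, \qquad r = 2(g+y) \le 1, \qquad (d-e)^2 = 4y .
\]

Since $h''$ is concave, we have $h(v-\delta) + h(v+\delta) \le 2h(v) + \delta^2 h''(v)$ whenever $0<v<1$ and $v \pm \delta \in [0,1]$.
Taking $v = r/2$ and $\delta = \sqrt{y}$ gives
\[
  F_1 \le 2r\,h(r/2) - \frac{4y}{(2-r)\ln 2},
\]
an inequality that also holds when $r=0$.
By \eqref{eq:tangent} with $x = \log 3$, we have $2h(r/2) \le 0.831 + 1.585\,r$.
Moreover, $(2-r)(1+r) \le 9/4$ implies that $1/((2-r)\ln 2) \ge 0.64(1+r)$.
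Hence
\begin{equation}
\label{eq:F1}
  F_1 \le 1.662\,g + 6.34\,g^2 + (7.56\,g - 0.898)\,y + 1.22\,y^2 .
\end{equation}

On $(0,1/2]$, the derivative of $h(v) - 3v(1-v)$ first decreases and then increases, and it vanishes at $1/3$ and at $1/2$.
By symmetry, the maximum of this function on $[0,1]$ is therefore its value at $1/3$, namely $\log 3 - 4/3 < 0.252$.
The coefficients of $h(a)$ and $h(b)$ in $F_2$ are nonnegative, so we may substitute $h(v) \le 0.252 + 3v(1-v)$.
Expanding, we get
\begin{multline}
\label{eq:F2}
  F_2 \le 0.756\,u + 8.244\,u^2 - 17.496\,u^3 + 15\,u^4 - 6\,u^5 \\
  + (9.756 - 18.504\,u - 12\,u^2 + 12\,u^3)\,y - (3+6u)\,y^2 .
\end{multline}
Lastly,
\begin{equation}
\label{eq:F3}
  F_3 = \bigl((1-u)^2 - y\bigr)\bigl(1.53 + 7.5\,u - 8.15\,u^2 - 2.25\,y\bigr).
\end{equation}
Adding \eqref{eq:F1}, \eqref{eq:F2} and \eqref{eq:F3}, we obtain $F \le f_0(u) + f_1(u)\,y + f_2(u)\,y^2$, where
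\begin{align*}
  f_0(u) &= 1.53 + 6.858\,u - 8.698\,u^2 - 6.376\,u^3 + 13.19\,u^4 - 6\,u^5, \\
  f_1(u) &= 5.078 - 13.944\,u - 13.66\,u^2 + 12\,u^3, \\
  f_2(u) &= 0.47 - 6\,u .
\end{align*}
All these decimal coefficients are exact.

The quadratic $-38.256 + 158.28\,u - 120\,u^2$ never exceeds $14$, so on $[0,1]$ we have
\[
  f_0''(u) = -17.396 + u\,(-38.256 + 158.28\,u - 120\,u^2) < -3 .
\]
Also, $f_1'$ is convex and is negative at $0$ and at $1$, so $f_1$ is decreasing on $[0,1]$.

Suppose that $u \ge 0.3$.
Then $f_1(u) \le f_1(0.3) = -0.0106$ and $f_2(u) < 0$, so $F \le f_0(u)$.
We have $f_0(0.365) < 2.7596$ and $|f_0'(0.365)| < 0.007$.
Since $f_0'' < -3$, it follows that
\[
  F \le 2.7596 + \frac{0.007^2}{6} < 2.76 .
\]

Suppose instead that $u = 0.3 - t$ with $0 \le t \le 0.3$.
Both $f_0$ and $f_1$ are concave on $[0,0.3]$, and
\[
  f_0(0.3) < 2.725, \qquad f_0'(0.3) > 1, \qquad f_1(0.3) < 0, \qquad f_1'(0.3) = -18.9 .
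\]
Hence $f_0(u) \le 2.725 - t$ and $f_1(u) \le 19\,t$.
Using $y \le u^2 \le 0.09 - 0.3\,t$ and $f_2(u) \le 0.47$, we conclude that
\[
  F \le 2.725 + 0.71\,t - 5.7\,t^2 + 0.47 \cdot 0.09^2 \le 2.725 + 0.023 + 0.004 < 2.76 .
\]
This completes the proof of the claim.
\qed

\end{document}
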